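# A short proof of convergence for the $\sigma_k$ curvature flow with prescribed Gauss image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Qu, Wang and Wo proved that a strictly convex graph moving with normal speed $\sigma_k^{1/k}$, with fixed domain and fixed Gauss image, exists for all time and converges to a translating solution. We give a short proof. A consequence of the Cauchy–Binet formula reduces the whole $C^2$ estimate to four global test functions for a single linear operator. The translating solution is obtained from the flow, and the convergence is exponential.

## 1. Introduction

Let $1\le k\le n$, and let $\Omega,\Omega^*\subset\mathbb R^n$ be smooth, bounded, strictly convex domains. As in [12], *strictly convex* means that the boundary has positive principal curvatures. For a function it means that the spatial Hessian is positive definite up to the boundary. For a matrix $A$, let $\sigma_k(A)$ be the $k$-th elementary symmetric function of its eigenvalues.

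Given a smooth field $g$ of positive definite symmetric matrices on $\overline{\Omega^*}$, consider
$$
u_t=\sigma_k\big(g(Du)^{-1}D^2u\big)^{1/k}\ \text{ in }\Omega,\qquad Du(\Omega,t)=\Omega^*,\qquad u(\cdot,0)=u_0. \tag{1}
$$
The principal curvatures $\kappa$ of the graph of $u$ are the eigenvalues of
$$(1+|Du|^2)^{-1/2}(I+Du\otimes Du)^{-1}D^2u.$$
So for $g(y)=I+y\otimes y$, equation (1) is the $k$-Hessian curvature flow $u_t=\sqrt{1+|Du|^2}\,\sigma_k^{1/k}(\kappa)$.

**Theorem.** *Let $u_0\in C^\infty(\overline\Omega)$ be strictly convex, with $Du_0(\Omega)=\Omega^*$. Then (1) has a unique strictly convex solution $u\in C^{2,1}(\overline\Omega\times[0,\infty))$, and it is smooth away from the corner $\partial\Omega\times\{0\}$. There are constants $\omega,\delta>0$ and a strictly convex $u_\infty\in C^\infty(\overline\Omega)$ such that*
$$
\sigma_k\big(g(Du_\infty)^{-1}D^2u_\infty\big)^{1/k}=\omega,\qquad Du_\infty(\Omega)=\Omega^*, \tag{2}
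$$
*and*
$$
\|u(\cdot,t)-u_\infty-\omega t\|_{C^m(\overline\Omega)}\le C_me^{-\delta t}\qquad(t\ge1,\ m\ge0).
$$
*Among strictly convex solutions of (2), the speed $\omega$ is unique and $u_\infty$ is unique up to an additive constant.*

Here $C^{2,1}$ means that $u,Du,D^2u,u_t$ are continuous. Smoothness at the corner would require further compatibility conditions on $u_0$, as one sees by differentiating the boundary condition in $t$.

### Previous results

For $g=I+y\otimes y$, and without the rate, this is the main theorem of Huang, Qu, Wang and Wo [12, Theorem 1.1]. Earlier, Urbas solved the second boundary value problem for Monge–Ampère equations, for Hessian equations, and for a class of curvature equations containing the Gauss curvature [21, 22, 23]. Schnürer and Smoczyk treated related logarithmic flows [17, 18].

To my knowledge, the proof in [12] is the only one for general $k$, and it depends on the elliptic paper [11]. It uses three descriptions of the hypersurface: graph, support function and Legendre transform. Obliqueness comes from two local barrier arguments for two different linearized operators. The main step, the double tangential estimate, uses specially constructed rotation fields of $\mathbb R^{n+1}$ and a local test function with several correction terms. Convergence is then proved by comparison with a translator, whose existence is imported from [11].

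### What is new

The contribution is the proof, which uses only the Legendre transform and Euclidean derivatives. It rests on two observations.

1. The speed is convex along exponential curves of matrices, *jointly* in $g$ and in the Hessian (Section 3). This disposes of the terms coming from derivatives of $g$, which are the reason for the rotation fields in [11, 12]. It also leaves a positive third-order term.
2. That term allows the tangential trace of the Hessian to serve as a global test function. The double tangential estimate then takes a few lines (Step 3 in Section 4). It needs neither uniform obliqueness nor the double oblique estimate.

No local barrier, $C^0$ estimate or elliptic existence theorem is used. The only outside analytic input is the general theory of uniformly parabolic equations, stated in Section 2, which [12] also needs.

The exponential rate and the freedom in $g$ come at no extra cost. For example, take $g=\psi(y)\sqrt{1+|y|^2}\,(I+y\otimes y)$ with $\psi>0$ smooth. Then (2) reads $\sigma_k^{1/k}(\kappa)=\omega\,\psi(Du_\infty)$, so Theorems 1.1 and 1.3 of [11] become corollaries.

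Several ingredients are borrowed. For fixed $g$, the convexity inequality is of the type defining Gerhardt's class $(K)$ [7], and convexity along exponential curves is familiar in matrix analysis [19]. Step 1 combines the global argument of Brendle and Warren [3] with Urbas's auxiliary function. Step 2 and the boundary identities follow Urbas [21, 22]. Tangential traces also occur in work on Neumann problems, for example [16]. The convergence argument is in the tradition of [2, 4, 17]; see [1] for exponential convergence in parabolic optimal transport.

## 2. The dual problem and the standard theory

Choose smooth defining functions $h$ for $\Omega$ and $\rho$ for $\Omega^*$, defined near the closures. We take them negative inside, zero exactly on the boundary, and with
$$D^2h\ge I,\qquad D^2\rho\ge I$$
(see [3]). Their gradients do not vanish on the respective boundaries.

Let $v(y,t)=x\cdot y-u(x,t)$, where $y=Du(x,t)$, be the Legendre transform. Then $Dv=x$, $D^2v=(D^2u)^{-1}$ and $v_t=-u_t$. For positive definite symmetric matrices $g,R$, put
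$$S(g,R)=\sigma_k(g^{-1}R^{-1})^{1/k}.$$
For strictly convex functions, (1) is equivalent to
$$
v_t=-S(g(y),D^2v)\ \text{ in }\Omega^*,\qquad h(Dv)=0\ \text{ on }\partial\Omega^*,\qquad v(\cdot,0)=v_0, \tag{3}
$$
where $v_0$ is the Legendre transform of $u_0$. Indeed, $Dv$ is injective on $\overline{\Omega^*}$, so $Dv(\Omega^*)=\Omega$ implies the boundary condition. Conversely, the boundary condition makes $Dv(\Omega^*)$ a nonempty bounded open set with boundary contained in $\partial\Omega$. The only such set is $\Omega$.

On all of $\overline{\Omega^*}$ we write
$$
R=D^2v,\qquad H=h(Dv),\qquad \beta=Dh(Dv),\qquad \nu=D\rho,\qquad \chi=\beta\cdot\nu .
$$
The function $H$ is negative inside and zero on the boundary, where $DH=R\beta\neq0$. Hence there is a function $\mu>0$ such that
$$
R\beta=\mu\nu,\qquad \mu\chi=R(\beta,\beta)>0\qquad\text{on }\partial\Omega^*. \tag{4}
$$
In particular, $\beta$ points strictly outward.

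We use four standard facts. In the first two, $L=a^{ij}\partial_{ij}-\partial_t$ has continuous positive definite coefficients on $\overline{\Omega^*}\times[t_0,t_1]$, and $\beta$ is any continuous, strictly outward field.

**(A) Strong maximum principle and Hopf lemma** [14, Ch. II]. Let $z$ be continuous, and $C^{2,1}$ up to the boundary for $t>t_0$. Suppose $Lz=0$ in $\Omega^*$ and $D_\beta z\le0$ on $\partial\Omega^*$. If $z$ attains its maximum at a time $t_*>t_0$, then $z$ is constant for $t\le t_*$. In particular, $\max z(\cdot,t)$ is nonincreasing.

**(B) Schauder estimates** [13, Ch. IV]. If $a,\beta$ are smooth, $Lz=0$ in $\Omega^*$ and $D_\beta z=0$ on $\partial\Omega^*$, then
$$\|z\|_{C^m(\overline{\Omega^*}\times[(t_0+t_1)/2,\,t_1])}\le C_m\sup|z|.$$
The constant depends only on $m$, $\Omega^*$, $t_1-t_0$, the ellipticity and obliqueness constants, and bounds for $a,\beta$ and their derivatives.

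The other two facts concern the problem $v_t=\Phi(y,D^2v)$ in $\Omega^*$, $h(Dv)=0$ on $\partial\Omega^*$. Here $\Phi$ is smooth on $\overline{\Omega^*}\times\{R>0\}$ and $\partial\Phi/\partial R>0$.

**(C) Short-time existence** ([15, §8.5]; see also [10, §2]). Let $v_0$ be smooth and strictly convex, with $h(Dv_0)=0$ and $Dh(Dv_0)\cdot\nu>0$ on the boundary. Then for a short time there is a strictly convex solution of class $C^{2+\alpha,1+\alpha/2}$, for some $\alpha\in(0,1)$, with initial value $v_0$. By linear Schauder theory, such solutions are smooth away from $\partial\Omega^*\times\{0\}$.

**(D) Evans–Krylov estimates for oblique problems** ([14, Ch. XIV]; see also [6, 20]). Suppose also that $\Phi$ is concave in $R$. Let $v$ be a smooth solution on $\overline{\Omega^*}\times[t_0,t_1]$ with
$$|Dv|\le\Lambda,\qquad \Lambda^{-1}I\le D^2v\le\Lambda I,\qquad \chi|_{\partial\Omega^*}\ge\Lambda^{-1}.$$
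Then, for $t\ge(t_0+t_1)/2$, the functions $D^2v$ and $v_t$ satisfy a Hölder estimate up to the boundary. By Schauder theory, all derivatives of $v$ of positive order are then bounded there. The bounds depend only on the order, $\Lambda$, $t_1-t_0$, $\Omega^*$, $\Phi$ and $h$.

Statement (D) is usually formulated for globally defined operators. Its hypotheses confine $(Dv,D^2v)$ to a compact set on which the problem is uniformly parabolic and oblique, and one modifies the operators outside that set. The minimum of the tangent planes of $\Phi(y,\cdot)$ over a slightly larger compact set is a concave, uniformly elliptic extension. A globally oblique form of the boundary condition is written out at the end of [3, §2].

## 3. A convexity lemma

Write $A:B=\sum A_{ij}B_{ij}$. Define symmetric matrices $a,b$ and two traces by
$$
a=-\frac{\partial S}{\partial R},\qquad b=-\frac{\partial S}{\partial g},\qquad \mathcal T=\operatorname{tr}a,\qquad \mathcal Q=\operatorname{tr}(RaR).
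$$

**Lemma.**

(i) *The matrices $a,b$ are positive definite, and $a:R=b:g=S$.*

(ii) *We have $\mathcal T\ge c$ and $\mathcal Q\le C\mathcal T^k$, where $c,C>0$ depend only on $n$ and on bounds for $g,g^{-1},S,S^{-1}$.*

(iii) *Along every smooth curve $(g(s),R(s))$ of pairs of positive definite matrices,*
$$
S''\ \ge\ a:(R'R^{-1}R'-R'')+b:(g'g^{-1}g'-g'').
$$
*In particular, $S$ is convex in $R$.*

*Proof.* Choose $P$ with $P^\top gP=I$ and $P^\top RP=\operatorname{diag}(1/\lambda_i)$, where $\lambda_1\ge\dots\ge\lambda_n>0$ are the eigenvalues of $g^{-1}R^{-1}$. Let $f_i=\partial\sigma_k^{1/k}/\partial\lambda_i>0$. Since $S$ is invariant under simultaneous congruence of $g$ and $R$,
$$
a=P\operatorname{diag}(f_i\lambda_i^2)P^\top,\qquad b=P\operatorname{diag}(f_i\lambda_i)P^\top,\qquad RaR=P^{-\top}\operatorname{diag}(f_i)P^{-1}.
$$
Together with Euler's identity $\sum f_i\lambda_i=S$, this gives (i).

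In (ii), $P$ and $P^{-1}$ are bounded, because $PP^\top=g^{-1}$. We have $f_i=\frac1kS^{1-k}\partial_i\sigma_k\le C\lambda_1^{k-1}$. Also
$$\lambda_1\partial_1\sigma_k\ge\lambda_1\cdots\lambda_k\ge\tbinom nk^{-1}\sigma_k,$$
so $f_1\lambda_1\ge c$. Since $\lambda_1\ge cS$, it follows that $\mathcal T\ge c\lambda_1\ge c'>0$ and $\mathcal Q\le C\lambda_1^{k-1}\le C'\mathcal T^k$.

We prove (iii) at $s=0$. Diagonalize $R(0)$ and $R'(0)$ simultaneously, writing $R(0)=U^\top U$ and $R'(0)=U^\top\operatorname{diag}(r_j)U$. The curve
$$\tilde R(s)=U^\top\operatorname{diag}(e^{sr_j})U$$
agrees with $R$ to first order at $0$, and $\tilde R''=R'R^{-1}R'$ there. Define $\tilde g(s)=V^\top\operatorname{diag}(e^{s\gamma_i})V$ in the same way. Put $\tilde S=S(\tilde g,\tilde R)$ and $N=V^{-\top}U^{-1}$. Since $\sigma_k$ is the sum of the principal $k\times k$ minors, the Cauchy–Binet formula gives
$$
\begin{aligned}
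\tilde S(s)^k&=\sigma_k\big(\operatorname{diag}(e^{-s\gamma_i})\,N\operatorname{diag}(e^{-sr_j})N^\top\big)\\
&=\sum_{|I|=|J|=k}(\det N_{IJ})^2\exp\Big(-s\sum_{i\in I}\gamma_i-s\sum_{j\in J}r_j\Big).
\end{aligned}
$$
A sum of exponentials with nonnegative coefficients is log-convex. So $\tilde S$ is log-convex, and $\tilde S''\ge0$. By the chain rule, at $s=0$,
$$S''-\tilde S''=a:(\tilde R''-R'')+b:(\tilde g''-g'').$$
This proves (iii). ∎

## 4. The a priori estimate

From now on, $c$ and $C$ denote positive constants depending only on $\Omega,\Omega^*,g,k,v_0$. They never depend on $T$.

**Proposition.** *Let $v\in C^{2,1}(\overline{\Omega^*}\times[0,T])$ be a strictly convex solution of (3), smooth for $t>0$. Then*
$$c\le-v_t\le C,\qquad cI\le D^2v\le CI,\qquad \chi|_{\partial\Omega^*}\ge c.$$

*Proof.* Let $L=a^{ij}\partial_{ij}-\partial_t$, with $a$ evaluated at $(g(y),D^2v)$. Let $M\ge1$ be the least number such that $R\le MI$ on $\overline{\Omega^*}\times[0,T]$.

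Differentiating (3) in $t$ gives $Lv_t=0$, with $D_\beta v_t=0$ on the boundary. By (A), $S=-v_t$ stays between its initial minimum and maximum. The Lemma therefore gives $|b|\le C$, $\mathcal T\ge c$ and $\mathcal Q\le C\mathcal T^k$.

Differentiate the equation in a constant direction $\xi$, writing $R_\xi=D_\xi R$. One derivative gives $Lv_\xi=-b:g_\xi$. For two derivatives, apply part (iii) of the Lemma along the line $y+s\xi$. We obtain
$$
|Lv_\xi|\le C|\xi|,\qquad Lv_{\xi\xi}\ge a:(R_\xi R^{-1}R_\xi)-C|\xi|^2. \tag{5}
$$
For a fixed smooth function $\phi(y,x)$,
$$L[\phi(y,Dv)]=\phi_{x_p}Lv_p+a:(\phi_{yy}+2\phi_{yx}R+R\phi_{xx}R).$$
Hence, by (5) and the Cauchy–Schwarz inequality,
$$
L\rho\ge\mathcal T\ge c,\qquad LH\ge\mathcal Q-C,\qquad |LH|+|L\chi|\le C(\mathcal T+\mathcal Q). \tag{6}
$$

Each of the four steps below uses the following elementary fact, for $z$ continuous on $\overline{\Omega^*}\times[0,T]$ and smooth for $t>0$.

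> $(*)$ If $Lz>0$, then the maximum of $z$ is attained either at $t=0$, or at a point of $\partial\Omega^*\times(0,T]$ where $D_\beta z\ge0$.

**Step 1: $\chi\ge c$ on the boundary.** Let
$$z=-\chi+AH+B\rho.$$
By (6), $Lz>0$ if first $A$ and then $B$ are chosen large. At $t=0$ we have $\chi>0$ near the boundary by (4), while $H\le0$ and $\rho<0$ inside. After enlarging $B$, we therefore have $z(\cdot,0)\le-c$.

On the boundary, (4) gives
$$D_\beta\chi=D^2h(R\beta,\nu)+D^2\rho(\beta,\beta)\ge\mu|\nu|^2+|\beta|^2\ge c(\mu+1).$$
At a boundary maximum of $z$ it follows that
$$0\le D_\beta z\le-c(\mu+1)+(A\mu+B)\chi,$$
so $z=-\chi\le-c/\max(A,B)$ there. In both cases of $(*)$, $z$ is bounded above by a negative constant. Since $z=-\chi$ on the boundary, the claim follows.

**Step 2: $\mu\le CM^{1-1/k}$.** We have $\mathcal Q=a:R^2\le M\,a:R\le CM$, and also $\mathcal Q\le C\mathcal T^k$. Hence
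$$\mathcal Q=\mathcal Q^{1-1/k}\mathcal Q^{1/k}\le CM^{1-1/k}\mathcal T.$$
Let
$$z=C_1M^{1-1/k}\rho-H.$$
For large $C_1$ we have $Lz>0$ by (6), and $z(\cdot,0)\le0$ because $|H(\cdot,0)|\le C|\rho|$. As $z$ vanishes on the boundary, $(*)$ gives $z\le0$. Therefore, at every boundary point,
$$0\le D_\beta z=(C_1M^{1-1/k}-\mu)\chi.$$

**Step 3: $R(\tau,\tau)\le CM^{1/2}$ for unit vectors $\tau$ tangent to the boundary.** Let $X$ run over the vector fields $\rho_pe_q-\rho_qe_p$ with $p<q$. They are smooth on $\overline{\Omega^*}$ and tangent to the boundary. Put
$$W=\sum_XR(X,X)=|\nu|^2\operatorname{tr}R-R(\nu,\nu).$$
On the boundary, $W$ is $|\nu|^2$ times the tangential trace of $R$. It thus suffices to show that $W\le CM^{1/2}$ there.

Fix $X$, and let $E_{qj}=\partial_jX^q$ and $R_X=X^p\partial_pR$. Using (5) and completing the square,
$$
\begin{aligned}
L[R(X,X)]&=X^pX^qLv_{pq}+4\,a:(R_XE)+v_{pq}\,a^{ij}\partial_{ij}(X^pX^q)\\
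&\ge a:(R_XR^{-1}R_X+4R_XE)-CM\mathcal T\\
&=a:\big[(R_X+2RE)^\top R^{-1}(R_X+2RE)\big]-4\,a:(E^\top RE)-CM\mathcal T\\
&\ge-CM\mathcal T.
\end{aligned}
$$
So, for large $C_2$, the function
$$z=W+C_2M\rho$$
satisfies $Lz>0$. Also $z(\cdot,0)\le W(\cdot,0)\le C$.

Fix a boundary point and a time $t>0$, and freeze $\mu$ at its value there. The function $H-\mu\rho$ vanishes on $\partial\Omega^*$, and by (4) its gradient vanishes at that point. Its second derivatives in tangent directions therefore vanish there too:
$$D^3v(\beta,X,X)+D^2h(RX,RX)=\mu\,D^2\rho(X,X).$$
Since $\mu\le CM$ by (4), we obtain
$$
\begin{aligned}
D_\beta z&=\sum_X\big[D^3v(\beta,X,X)+2R(D_\beta X,X)\big]+C_2M\chi\\
&\le-\sum_X|RX|^2+CM\ \le\ -cW^2+CM.
\end{aligned}
$$
At a boundary maximum this forces $z=W\le CM^{1/2}$. By $(*)$, $z\le CM^{1/2}$ everywhere, and the claim follows.

**Step 4: $M\le C$.** Let $\xi$ be a constant unit vector. At a boundary point write $\xi=\tau+s\beta$, where $s=\xi\cdot\nu/\chi$ and $\tau$ is tangent. By Step 1, $|s|+|\tau|\le C$. By (4), $R(\tau,\beta)=0$. Steps 2 and 3 now give
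$$v_{\xi\xi}=R(\tau,\tau)+s^2\mu\chi\le C\big(M^{1/2}+M^{1-1/k}\big)\qquad\text{on }\partial\Omega^*.$$
By (5) and (6), the function
$$z=v_{\xi\xi}+C_3\rho$$
satisfies $Lz>0$ for large $C_3$. So $(*)$ extends this bound to $\overline{\Omega^*}\times[0,T]$, with a larger $C$. Thus $M\le C(M^{1/2}+M^{1-1/k})$, which gives $M\le C$.

Finally, $R\le CI$ implies that all eigenvalues $\lambda_i$ of $g^{-1}R^{-1}$ are at least $c$. Since $\lambda_1\cdots\lambda_k\le S^k\le C$, the largest satisfies $\lambda_1\le C$. Hence $R\ge cI$. ∎

## 5. Proof of the Theorem

**Existence.** By the Lemma, $\Phi(y,R)=-S(g(y),R)$ is elliptic and concave in $R$. By (4) and (C), problem (3) has a strictly convex solution on a maximal interval $[0,T^*)$. Its gradient lies in $\overline\Omega$, and the Proposition supplies the other hypotheses of (D).

If $T^*$ were finite, (D) would extend $v$ smoothly to $t=T^*$, with $D^2v\ge cI$. Then (C) would continue the solution. Hence $T^*=\infty$. Applying (D) on time intervals of length one bounds every derivative of $v$ of positive order, uniformly for $t\ge1$.

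**Uniqueness.** Let $v^1,v^2$ be strictly convex solutions of the equation and boundary condition in (3), and let $z=v^1-v^2$. Integrating $a$ along the segment from $D^2v^2$ to $D^2v^1$ gives $z_t=\bar a^{ij}z_{ij}$ with $\bar a>0$. On the boundary, convexity of $h$ gives
$$Dh(Dv^2)\cdot Dz\le h(Dv^1)-h(Dv^2)=0,$$
and $Dh(Dv^2)$ points strictly outward by (4). By (A), $\max(v^1-v^2)$ is nonincreasing in time. By symmetry, so is $\max(v^2-v^1)$. This proves uniqueness for the flow.

Two solutions of (2) give two such functions of the form $v^i=v^i_\infty-\omega_it$. The same monotonicity forces $\omega_1=\omega_2$. Then $z$ is independent of time, and so it is constant by (A).

**Convergence.** Recall that $Lv_t=0$ and $D_\beta v_t=0$. By (A), the ranges of $v_t(\cdot,t)$ form a decreasing family of compact intervals. Let $\ell(t)$ denote their lengths. We claim that, for some $\theta<1$,
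$$\ell(t+1)\le\theta\,\ell(t)\qquad\text{for all }t\ge1. \tag{7}$$

Otherwise there are times $t_j\ge1$ with $\ell(t_j)>0$ and $\ell(t_j+1)/\ell(t_j)\to1$. The functions
$$z_j(y,s)=\frac{v_t(y,t_j+s)-\min v_t(\cdot,t_j)}{\ell(t_j)},\qquad 0\le s\le1,$$
take values in $[0,1]$. They solve homogeneous linear problems that are uniformly parabolic and oblique, with coefficients bounded in every $C^m$. By (B), a subsequence converges smoothly on $\overline{\Omega^*}\times[\frac12,1]$, together with the coefficients. The limit $z$ solves a problem of the same kind, satisfies $0\le z\le1$, and takes both values $0$ and $1$ at $s=1$. This contradicts (A) and proves (7).

The intervals therefore shrink exponentially to a point $-\omega$, so $|v_t+\omega|\le Ce^{-\delta t}$ for some $\delta>0$. By the Proposition, $\omega>0$. Applying (B) to $v_t+\omega$ gives the same decay in every $C^m(\overline{\Omega^*})$.

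Now return to $u$. We have
$$u_t(x,t)-\omega=-(v_t+\omega)(Du(x,t),t).$$
The maps $Du(\cdot,t)$ are inverse to $Dv(\cdot,t)$, and $D^2v\ge cI$. So they are bounded in every $C^m$, uniformly for $t\ge1$. Hence
$$\|u_t(\cdot,t)-\omega\|_{C^m(\overline\Omega)}\le C_me^{-\delta t}\qquad(t\ge1).$$
Integrating in time shows that $u-\omega t$ converges at the stated rate to some $u_\infty\in C^\infty(\overline\Omega)$. The equation, the bound $D^2u\ge cI$ and the inclusion $Du(\partial\Omega)\subset\partial\Omega^*$ all pass to the limit. As in Section 2, the last two imply $Du_\infty(\Omega)=\Omega^*$. So $u_\infty$ is a strictly convex solution of (2). ∎

**Remark.** Other choices of $g$ connect the Theorem with known cases. For $g=I$ and $k=n$, (2) is the second boundary value problem for the Monge–Ampère equation with constant right-hand side [5, 21]. For $g=I-y\otimes y$ and $\overline{\Omega^*}$ inside the unit ball, (1) is the $\sigma_k^{1/k}$ flow of spacelike graphs in Minkowski space; the case $k=1$ is treated in [8]. The convergence argument above replaces the general convergence theorem of [9], which is invoked in [12].
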